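\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{\bf A short barrier proof of convergence for the reinitialization
of first order level set equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamamuki and Ntovoris added a corrector term with a large parameter to a first
order level set equation and showed that the solutions converge to the signed
distance function to the interface, even when this function is discontinuous in
time. We give a short proof of their theorem under the same assumptions. The
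solutions are compared directly with explicit barriers, and no limit equation is
used. The only result we quote without proof is the well-posedness of the Cauchy
problem in the class of viscosity solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Setting of the problem}
This paper is about the approximation of the signed distance function $d(x,t)$ to
a moving interface $\Gamma_t\subset\R^n$. The interface is the zero level set of
the solution $w$ of a geometric equation $w_t=H(x,t,\nabla w)$. The gradient of $w$
may become very small or very large, and so in computations one regularly resets $w$
to something close to $d$. Sussman, Smereka and Osher \cite{SSO} do this by running
the corrector equation $\phi_t=\mathrm{sign}(\phi)(1-|\nabla\phi|)$. Hamamuki and
Ntovoris \cite{HN} showed that a fast alternation of the two equations leads to
\[
u^\theta_t=H(x,t,\nabla u^\theta)+\theta\beta(u^\theta)h(\nabla u^\theta).
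\]
Here $\beta$ is a regularized sign function, $h(p)=1-|p|$ in the model case, and
$\theta$ is the ratio of the times spent on the two equations. Their main theorem,
restated as Theorem~\ref{thm:main} below, says that $u^\theta\to d$ as
$\theta\to\infty$.

The difficulty is that $d$ may jump in time. For instance, let $n=1$, $H=|p|$ and
$w(x,0)=\dist(x,[-1,1]\cup[3,\infty))$. One component of the interface disappears
at $t=1$, and $d(0,t)$ equals $0$ for $t\le1$ and $3+t$ for $t>1$. The convergence
is therefore not locally uniform in general, and the limit has to be taken from
below in time.

Our proof rests on the following observation. The interface has finite speed, so at
each point where $d>0$ the function $d$ is touched from above, \emph{for earlier
times}, by a cone with slope $1$ and bounded time derivative. Take a function of
$d_+$ which is at least $\eps$ and whose slope is bounded and at least $1+\eps$. If
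$u^\theta$ rose above it, the cone would provide a test function for which the
corrector term is of order $-\theta$ and all other terms are bounded. This is
impossible for large $\theta$, and we get the sharp upper bound for $u^\theta$
whether or not $d$ is continuous. A small cone of slope less than $1$ gives the
lower bound.

\paragraph{Review of the literature}
We number the statements of \cite{HN} as in its arXiv version. The proof given there
uses barriers with non-sharp slopes to control the half-relaxed limits of $u^\theta$,
and then identifies these limits by a comparison principle for the eikonal equation
in unbounded sets. For discontinuous $d$ it introduces a half-relaxed limit from
below in time and proves a stability result for it. We know of no other proof of the
theorem. Carioni \cite{Car} treats the long time behaviour of a corrector equation
with a fixed interface, also by half-relaxed limits. Other modified level set
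equations, designed to control the gradient near the interface, are studied in
\cite{Ham,BFS,BMS}.

Several of our ingredients are known. Lemma~\ref{lem:sign} combines Theorem~3.1 and
Proposition~3.3 of \cite{HN}, which build on \cite{Thesis}; we prove it with one
smoothed version of their barriers. Lemma~\ref{lem:speed} is the classical finite
speed of propagation \cite[Theorem~III.3.12]{BC}, together with the consequence drawn
from it in \cite[Theorem~5.4]{HN}. Building barriers from the distance function and
testing them by means of a nearest point is a standard technique; see \cite{ESS,BSS},
and \cite[Proposition~3.4]{HN} for the barrier $\mathrm{const}\cdot e^{L_1t}d$. The
new step is Proposition~\ref{pro:upper}, where the slope of the barrier is brought
down to $1+2\eps$. Together with the elementary Proposition~\ref{pro:lower}, it
replaces the whole analysis of the limit problem.

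\paragraph{Summary}
Compared with \cite{HN}:
\begin{itemize}
\item we need no stability theorem for half-relaxed limits, no uniqueness theorem
for the eikonal equation, no evolution equation for $d$, no invariance under
nonsmooth relabelling and no discussion of extinction points;
\item continuous and discontinuous distance functions are handled by one argument;
\item the upper bound is explicit and remains uniform across the jumps of $d$.
\end{itemize}
The homogenization theorem of \cite{HN} and its geometric criterion for the continuity
of $d$ are separate results. We neither use nor reprove them.

\paragraph{Organization of the paper}
Section~\ref{sec:main} contains the theorem and the standard facts we rely on. The
barriers are constructed in Section~\ref{sec:tools}, and the theorem is deduced from
them in Section~\ref{sec:conv}. Appendix~\ref{app} proves the classical Lipschitz
bound for $w$.

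\section{Main results}\label{sec:main}

\subsection{Main theorem}
Let $0<T<\infty$, and let $u_0:\R^n\to\R$ be a possibly unbounded function with
Lipschitz constant $L_0$. We consider the viscosity solutions $w$ and $u^\theta$,
$\theta>0$, of
\begin{align}
w_t&=H(x,t,\nabla w), & w(\cdot,0)&=u_0,\label{eq:w}\\
u^\theta_t&=H(x,t,\nabla u^\theta)+\theta\beta(u^\theta)h(\nabla u^\theta),
& u^\theta(\cdot,0)&=u_0\label{eq:u}
\end{align}
in $\R^n\times(0,T)$. The assumptions are those of \cite{HN}, with positive constants
$L_1,L_2,L_\beta$.
\begin{enumerate}[leftmargin=3.5em]
\item[(H1)] $H$ is continuous on $\R^n\times[0,T]\times\R^n$.
\item[(H2)] $H(x,t,\lambda p)=\lambda H(x,t,p)$ for $\lambda>0$.
\item[(H3)] $|H(x,t,p)-H(y,t,p)|\le L_1|x-y|$ for $|p|=1$.
\item[(H4)] $|H(x,t,p)-H(x,t,q)|\le L_2|p-q|$.
\item[(B)] $\beta:\R\to\R$ is bounded, nondecreasing and $L_\beta$-Lipschitz, and
$r\beta(r)>0$ for $r\ne0$.
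\item[(C)] $h:\R^n\to\R$ is uniformly continuous, $h(p)>0$ for $|p|<1$ and $h(p)<0$
for $|p|>1$.
\end{enumerate}
They imply $\beta(0)=0$, $0<\sup h<\infty$ and
\begin{equation}\label{eq:H}
|H(x,t,p)|\le L_2|p|,\qquad |H(x,t,p)-H(y,t,p)|\le L_1|x-y||p|.
\end{equation}
As in \cite{HN}, we suppose that $\Gamma_t:=\{x\mid w(x,t)=0\}$ is nonempty for all
$t\in[0,T)$. The signed distance function is
\[
d(x,t):=\begin{cases}\dist(x,\Gamma_t)&\text{if }w(x,t)\ge0,\\
-\dist(x,\Gamma_t)&\text{if }w(x,t)<0.\end{cases}
\]

\begin{theo}[{\cite[Theorem~2.1]{HN}}]\label{thm:main}
Under the above assumptions the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $(x,t)\in\R^n\times(0,T)$,
\[
\lim_{\substack{(y,s,\theta)\to(x,t,\infty)\\ s\le t}}u^\theta(y,s)=d(x,t).
\]
\item For every $t\in(0,T)$, $u^\theta(\cdot,t)\to d(\cdot,t)$ locally uniformly in
$\R^n$ as $\theta\to\infty$.
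\item If $d$ is continuous in $\R^n\times(0,T)$, then $u^\theta\to d$ locally
uniformly there.
\end{enumerate}
\end{theo}

\begin{rem}[Symmetry]\label{rem:sym}
If we replace $u_0$, $H$, $\beta$, $h$ by $-u_0$, $-H(x,t,-p)$, $-\beta(-r)$, $h(-p)$,
the assumptions are preserved and $w,u^\theta,d$ become $-w,-u^\theta,-d$. Each
estimate below therefore has a mirror image, which we use without further proof.
\end{rem}

\subsection{Theorems from the literature}
Let $F(x,t,r,p)$ be continuous on $\R^n\times[0,T]\times\R\times\R^n$ and bounded when
$p$ is bounded. Suppose that, for a constant $a\geq0$ and a modulus of continuity
$\omega$, the function $F(x,t,r,p)-ar$ is nonincreasing in $r$ and
\[
|F(x,t,r,p)-F(y,t,r,q)|\le a|x-y|(1+|p|)+\omega(|p-q|).
\]
The right-hand sides of \eqref{eq:w} and \eqref{eq:u} satisfy these conditions.

\begin{theo}[Well-posedness; {\cite[Theorem~4.1]{GGIS}, \cite{Ishii}}]\label{thm:wp}
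Consider the equation $u_t=F(x,t,u,\nabla u)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $u$ and $v$ be a continuous subsolution and supersolution on
$\R^n\times[t_0,t_1)$, where $0\le t_0<t_1\le T$, with $|u|+|v|\le K(1+|x|)$ for some
$K$. If $u(\cdot,t_0)$ and $v(\cdot,t_0)$ are Lipschitz and
$u(\cdot,t_0)\le v(\cdot,t_0)$, then $u\le v$.
\item For Lipschitz $u_0$ there is a unique solution $u\in C(\R^n\times[0,T))$ such
that $u(\cdot,0)=u_0$ and $u-u_0$ is bounded.
\end{enumerate}
\end{theo}

This defines $w$ and $u^\theta$, and shows that $u^\theta-w$ is bounded for each fixed
$\theta$. We also recall two textbook facts, with their proofs.

\begin{lem}[Testing from the past]\label{lem:past}
Let $u$ be a continuous subsolution of $u_t=F(x,t,u,\nabla u)$ in $\R^n\times(0,T)$,
and let $\phi$ be $C^1$ near $(\hat x,\hat t)\in\R^n\times(0,T)$. If $u-\phi$ has a
local maximum at $(\hat x,\hat t)$ relative to $\{t\le\hat t\}$, then
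$\phi_t\le F(x,t,u,\nabla\phi)$ at $(\hat x,\hat t)$.
\end{lem}

\begin{proof}
Adding $|x-\hat x|^2+(t-\hat t)^2$ to $\phi$ makes the maximum strict. Then
$u-\phi-\eta/(\hat t-t)$ has local maxima in $\{t<\hat t\}$ which tend to
$(\hat x,\hat t)$ as $\eta\downarrow0$. At these points
$\phi_t\le\phi_t+\eta/(\hat t-t)^2\le F(x,t,u,\nabla\phi)$. Let $\eta\downarrow0$.
\end{proof}

\begin{lem}[Lipschitz bound]\label{lem:lip}
For all $t\in[0,T)$, the function $w(\cdot,t)$ is Lipschitz with constant
$L:=\max\{L_0,1\}e^{L_1T}\ge1$.
\end{lem}

The proof is in Appendix~\ref{app}.

\section{Main tools}\label{sec:tools}

We write $r_\pm=\max\{\pm r,0\}$ and $\langle x\rangle=\sqrt{1+|x|^2}$, and $B_r(x)$
for the \emph{closed} ball. All our barriers are built from the $C^1$ function
\[
\sigma_\eta(r):=\sqrt{(r_+)^2+\eta^2}\qquad(\eta>0).
\]
It satisfies $\sigma_\eta\ge r_+$ and $0\le\sigma_\eta'<1$, and it equals $\eta$ for
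$r\le0$. Since $w$ is continuous,
\[
d_+(x,t)=\dist(x,Z_t),\qquad\text{where } Z_t:=\{x\mid w(x,t)\le0\}.
\]
The set $\{w\le0\}$ is closed in $\R^n\times[0,T)$, so $d_+$ is lower semicontinuous.
By Lemma~\ref{lem:lip}, $w\le Ld_+$.

\subsection{Preservation of the sign}

\begin{lem}\label{lem:sign}
For every $\theta>0$ we have $u^\theta\ge w/L$ on $\{w\ge0\}$ and $u^\theta\le w/L$
on $\{w\le0\}$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first inequality. Set $C:=\theta L_\beta\sup h$ and
\[
v:=\psi(w,t),\qquad \psi(r,t):=\frac rL-e^{2Ct}\sigma_\eta(-r).
\]
Then $\psi_r\ge1/L$. Since $r/L\ge-\sigma_\eta(-r)$, we also have
$\psi_t=-2Ce^{2Ct}\sigma_\eta(-r)\le C\min\{\psi,0\}$.

We claim that $v$ is a subsolution of the equation in \eqref{eq:u}. A $C^1$ function
touching $v$ from above has the form $\phi=\psi(\tilde\phi,t)$, where
$\tilde\phi\in C^1$ touches $w$ from above. At the contact point, \eqref{eq:w} and
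(H2) give
\[
\phi_t=\psi_r\tilde\phi_t+\psi_t\le H(x,t,\nabla\phi)+C\min\{v,0\}.
\]
If $v\le0$ there, then $Cv\le\theta\beta(v)\sup h\le\theta\beta(v)h(\nabla\phi)$. If
$v>0$, then $w>0$, so $|\nabla\phi|=|\nabla\tilde\phi|/L\le1$ and
$0\le\theta\beta(v)h(\nabla\phi)$. This proves the claim.

As $v(\cdot,0)\le u_0/L-(u_0)_-\le u_0$, comparison gives $v\le u^\theta$. On
$\{w\ge0\}$ this reads $w/L-\eta e^{2Ct}\le u^\theta$. Let $\eta\downarrow0$.
\end{proof}

\subsection{Finite propagation}

\begin{lem}\label{lem:speed}
For $x,y\in\R^n$ and $0\le s\le t<T$,
\begin{equation}\label{eq:speed}
d_+(y,s)\le d_+(x,t)+|x-y|+L_2(t-s).
\end{equation}
Consequently $d(y,s)\to d(x,t)$ as $(y,s)\to(x,t)$ with $s\le t$.
\end{lem}

\begin{proof}
We may assume $s<t$. Let $z\in Z_t$ be nearest to $x$, and let $m$ be the minimum of
$w(\cdot,s)$ over $B_{L_2(t-s)}(z)$. The function
\[
v(\xi,\tau):=m-L\sigma_\eta\bigl(|\xi-z|-L_2(t-\tau)\bigr),\qquad s\le\tau<t,
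\]
is $C^1$, because it is locally constant near $\xi=z$. It satisfies
$v_\tau=-L_2|\nabla v|\le H(\xi,\tau,\nabla v)$, and $v(\cdot,s)\le w(\cdot,s)$ by
Lemma~\ref{lem:lip}. Comparison gives $m-L\eta=v(z,\tau)\le w(z,\tau)$. Letting
$\tau\uparrow t$ and $\eta\downarrow0$, we get $m\le w(z,t)\le0$. Thus $Z_s$ meets
$B_{L_2(t-s)}(z)$, which implies \eqref{eq:speed}.

The last assertion holds for $d_+$ by \eqref{eq:speed} and lower semicontinuity, and
for $d_-$ by symmetry.
\end{proof}

\subsection{Barrier functions}

\begin{pro}[Lower bound]\label{pro:lower}
If $t\in(0,T)$ and $d(x,t)>0$, then
\[
\liminf_{(y,s,\theta)\to(x,t,\infty)}u^\theta(y,s)\ge d(x,t).
\]
\end{pro}

\begin{proof}
Let $0<r<d(x,t)$. There are $\delta,m>0$ such that $w\ge m$ on the cylinder
$Q:=B_r(x)\times[t-\delta,t+\delta]\subset\R^n\times(0,T)$. By Lemma~\ref{lem:sign},
$u^\theta\ge m/L$ on $Q$ for all $\theta$. The smooth function
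\[
\phi(y,s):=r-\sigma_\eta(|y-x|)-r(s-t)^2/\delta^2
\]
is negative on $\partial Q$. On the compact set $Q$ we have $|\nabla\phi|<1$, so
$h(\nabla\phi)\ge b$ for some $b>0$. If $u^\theta<\phi$ somewhere in $Q$, then
$u^\theta-\phi$ has its minimum over $Q$ at an interior point, where
\[
2r/\delta\ge\phi_s\ge-L_2+\theta\beta(m/L)\,b.
\]
This fails for large $\theta$. Hence $u^\theta\ge\phi$ on $Q$ for all large $\theta$,
and the lower limit is at least $\phi(x,t)=r-\eta$. Let $\eta\downarrow0$ and
$r\uparrow d(x,t)$.
\end{proof}

\begin{pro}[Upper bound]\label{pro:upper}
For each $\eps\in(0,1)$ there is $\theta_\eps$ such that, for $\theta>\theta_\eps$ and
$(x,t)\in\R^n\times[0,T)$,
\begin{equation}\label{eq:upper}
u^\theta(x,t)\le(1+2\eps)\,d_+(x,t)+\eps\bigl(L+\langle x\rangle\bigr)
\qquad\text{whenever }d_+(x,t)\le t/\eps.
\end{equation}
\end{pro}

\begin{proof}
1. Define
\[
V(x,t):=\Phi(d_+(x,t),t)+\eps\langle x\rangle,\qquad
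\Phi(r,t):=(1+2\eps)r+L\sigma_\eps(r-t/\eps).
\]
The last term of $\Phi$ serves to dominate the initial datum, and it is only $L\eps$
once $r\le t/\eps$. So it suffices to show that $u^\theta\le V$ for large $\theta$.
Note that
\begin{equation}\label{eq:Phi}
1+2\eps\le\Phi_r\le L+3,\qquad \Phi_t\ge-L/\eps.
\end{equation}

2. Suppose that $u^\theta>V$ somewhere in $\R^n\times[0,T']$, where $T'<T$. Since
$\Phi(r,t)\ge L(r-t/\eps)$ for $r\ge0$ and $w\le Ld_+$, we have
\[
u^\theta-V\le(u^\theta-w)+Lt/\eps-\eps\langle x\rangle.
\]
The right-hand side is negative for $t=0$ and tends to $-\infty$ as $|x|\to\infty$,
uniformly in $t$. The upper semicontinuous function $u^\theta-V$ therefore attains a
positive maximum over $\R^n\times[0,T']$, at a point $(\hat x,\hat t)$ with $\hat t>0$.
There $u^\theta>V\ge\eps$, so $w(\hat x,\hat t)>0$ by Lemma~\ref{lem:sign}.

3. Let $z\in Z_{\hat t}$ be nearest to $\hat x$. Then $z\ne\hat x$, so
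\[
\phi(x,t):=\Phi\bigl(|x-z|+L_2(\hat t-t),\,t\bigr)+\eps\langle x\rangle
\]
is $C^1$ near $(\hat x,\hat t)$. By \eqref{eq:speed},
$d_+(x,t)\le|x-z|+L_2(\hat t-t)$ for $t\le\hat t$, with equality at $(\hat x,\hat t)$.
Hence $V\le\phi$ for $t\le\hat t$, with equality at $(\hat x,\hat t)$, and
Lemma~\ref{lem:past} applies to $u^\theta-\phi$. Put $M:=L+4$. By \eqref{eq:Phi}, at
$(\hat x,\hat t)$ we have
\[
1+\eps\le|\nabla\phi|\le M,\qquad \phi_t\ge-L_2M-L/\eps.
\]
By (C), $b_\eps:=\min\{-h(p)\mid 1+\eps\le|p|\le M\}$ is positive. The subsolution
inequality now gives
\[
-L_2M-L/\eps\le L_2M-\theta\beta(\eps)b_\eps.
\]
This is false for $\theta>\theta_\eps:=(2L_2M+L/\eps)/(\beta(\eps)b_\eps)$.
\end{proof}

\section{Convergence results}\label{sec:conv}

All three parts of the theorem follow from one statement.

\begin{pro}\label{pro:seq}
Let $(x_j,t_j,\theta_j)\to(x,t,\infty)$ with $t\in(0,T)$. If $d(x_j,t_j)\to d(x,t)$,
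then $u^{\theta_j}(x_j,t_j)\to d(x,t)$.
\end{pro}

\begin{proof}
By symmetry it suffices to show that $\limsup_j u^{\theta_j}(x_j,t_j)\le d(x,t)$. If
$d(x,t)<0$, this is the mirror image of Proposition~\ref{pro:lower}. If $d(x,t)\ge0$,
take $\eps\in(0,1)$ with $d(x,t)<t/\eps$. Then \eqref{eq:upper} applies at $(x_j,t_j)$
for large $j$, and the upper limit is at most
$(1+2\eps)d(x,t)+\eps(L+\langle x\rangle)$. Let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{pro:seq} and the last assertion of
Lemma~\ref{lem:speed}.

Next, let $K\subset\R^n\times(0,T)$ be a compact set such that $d|_K$ is continuous.
Then $u^\theta\to d$ uniformly on $K$. Otherwise $|u^{\theta_j}-d|(x_j,t_j)$ would stay
away from $0$ for some $\theta_j\to\infty$ and some convergent sequence $(x_j,t_j)$ in
$K$, contrary to Proposition~\ref{pro:seq}. This proves (iii). Since $d(\cdot,t)$ is
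continuous, the choice $K=B_R(0)\times\{t\}$ proves (ii).
\end{proof}

\begin{rem}[A rate]
For $h(p)=1-|p|$ and $\beta(r)=r/\sqrt{\eps_0^2+r^2}$ we have $b_\eps=\eps$ and
$\theta_\eps=O(\eps^{-3})$. By \eqref{eq:speed}, $d$ is locally bounded. Hence, on each
compact subset of $\R^n\times(0,T)$,
\[
-d_--O(\theta^{-1/3})\le u^\theta\le d_++O(\theta^{-1/3}),
\]
whether or not $d$ is continuous. We do not claim that the exponent is optimal.
\end{rem}

\begin{rem}[Nonnegative correctors]
Suppose that in (C) we have $h(p)=0$ for $|p|\ge1$ instead. The same barriers then give
\cite[Theorem~2.2]{HN}: for $t\in(0,T)$ one has $d\le\sup_\theta u^\theta<\infty$ on
$\{w>0\}$, and the mirror image on $\{w<0\}$. Indeed, Lemma~\ref{lem:sign} and
Proposition~\ref{pro:lower} hold unchanged and give the first inequality. For the second,
repeat the proof of Proposition~\ref{pro:upper} with $\eps=1$ and
$\Phi(r,t)=(L+1)r+2L_2(L+2)t$. At $(\hat x,\hat t)$ we get $1\le|\nabla\phi|\le L+2$, so
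$h(\nabla\phi)=0$, while $\phi_t=L_2(L+3)>H(\hat x,\hat t,\nabla\phi)$. Thus
$u^\theta\le V$ for every $\theta$.
\end{rem}

\appendix
\section{Lipschitz continuity of solutions}\label{app}

The estimate is classical; see for example \cite{Ley}. We derive it from
Theorem~\ref{thm:wp} by the usual truncation of the Hamiltonian.

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Let $\ell(t):=\max\{L_0,1\}e^{L_1t}$, and let $\pi_t$ be the nearest point projection
onto $B_{\ell(t)}(0)$. The Hamiltonian $\tilde H(x,t,p):=H(x,t,\pi_tp)$ satisfies the
hypotheses of Theorem~\ref{thm:wp}, and by \eqref{eq:H}
\[
|\tilde H(x,t,p)-\tilde H(y,t,p)|\le\ell'(t)|x-y|.
\]
Let $\tilde w$ solve \eqref{eq:w} with $\tilde H$ in place of $H$. For $\xi\in\R^n$, the
function $\tilde w(x+\xi,t)-\ell(t)|\xi|$ is a subsolution of the same equation, and it
is at most $u_0$ at $t=0$. By comparison it is at most $\tilde w$, that is,
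$\tilde w(\cdot,t)$ is $\ell(t)$-Lipschitz. Every test function for $\tilde w$ therefore
has $|\nabla\phi|\le\ell(t)$ at the contact point, and for such gradients $\tilde H=H$.
So $\tilde w$ solves \eqref{eq:w}, and $\tilde w=w$ by uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC}
M.~Bardi and I.~Capuzzo-Dolcetta.
\newblock {\em Optimal control and viscosity solutions of Hamilton-Jacobi-Bellman
equations}.
\newblock Birkh\"auser, Boston, 1997.

\bibitem{BSS}
G.~Barles, H.~M. Soner, and P.~E. Souganidis.
\newblock Front propagation and phase field theory.
\newblock {\em SIAM J. Control Optim.}, 31(2):439--469, 1993.

\bibitem{BFS}
D.~Bothe, M.~Fricke, and K.~Soga.
\newblock Mathematical analysis of modified level-set equations.
\newblock arXiv:2310.05111.

\bibitem{BMS}
D.~Bothe, T.~Mari\'c, and K.~Soga.
\newblock Gradient-stabilized velocity extension level set method.
\newblock arXiv:2612.50331.

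\bibitem{Car}
M.~Carioni.
\newblock Long time behaviour for the reinitialization of the distance function.
\newblock arXiv:1711.01956.

\bibitem{ESS}
L.~C. Evans, H.~M. Soner, and P.~E. Souganidis.
\newblock Phase transitions and generalized motion by mean curvature.
\newblock {\em Comm. Pure Appl. Math.}, 45(9):1097--1123, 1992.

\bibitem{GGIS}
Y.~Giga, S.~Goto, H.~Ishii, and M.-H. Sato.
\newblock Comparison principle and convexity preserving properties for singular
degenerate parabolic equations on unbounded domains.
\newblock {\em Indiana Univ. Math. J.}, 40(2):443--470, 1991.

\bibitem{Thesis}
N.~Hamamuki.
\newblock {\em A few topics related to maximum principles}.
\newblock PhD thesis, University of Tokyo, 2013.

\bibitem{Ham}
N.~Hamamuki.
\newblock An improvement of level set equations via approximation of a distance
function.
\newblock {\em Appl. Anal.}, 98:1901--1915, 2019.

\bibitem{HN}
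N.~Hamamuki and E.~Ntovoris.
\newblock A rigorous setting for the reinitialization of first order level set
equations.
\newblock {\em Interfaces Free Bound.}, 18:579--621, 2016. arXiv:1507.00217.

\bibitem{Ishii}
H.~Ishii.
\newblock Perron's method for Hamilton-Jacobi equations.
\newblock {\em Duke Math. J.}, 55(2):369--384, 1987.

\bibitem{Ley}
O.~Ley.
\newblock Lower-bound gradient estimates for first-order Hamilton-Jacobi equations and
applications to the regularity of propagating fronts.
\newblock {\em Adv. Differential Equations}, 6(5):547--576, 2001.

\bibitem{SSO}
M.~Sussman, P.~Smereka, and S.~Osher.
\newblock A level set approach for computing solutions to incompressible two-phase flow.
\newblock {\em J. Comput. Phys.}, 114(1):146--159, 1994.

\end{thebibliography}
\end{document}
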